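\documentclass{scrartcl}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\branches}{\mathcal{X}}

\begin{document}
\title{Path lattices in arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Matuschke and Peis proved that a planar undirected graph has a consecutive and submodular lattice on its $s$-$t$-paths exactly if it is $s$-$t$-planar. We solve the same problem for all directed and undirected graphs, without any planarity hypothesis. Such a lattice exists if and only if there is no \emph{twist}, a sequence of reroutings that interchanges two paths, and we describe all of these lattices. For undirected graphs and for acyclic digraphs in which every edge lies on an $s$-$t$-path, the lattice alone forces $s$-$t$-planarity. For general digraphs with this property it does not: they can carry a lattice and contain a subdivision of any given graph, and deciding whether they carry one is coNP-hard.
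\end{abstract}

\section{Introduction and preliminaries}

Ford and Fulkerson~\cite{FF56} found maximum flows in $s$-$t$-planar networks by saturating one uppermost path after another. Matuschke and Peis~\cite{MP} identified the structure behind this method. Ordered from right to left, the $s$-$t$-paths of an $s$-$t$-plane graph form a consecutive and submodular lattice. Hence the theory of lattice polyhedra of Hoffman and Schwartz~\cite{HS78} applies to them, as do the greedy algorithms for these polyhedra~\cite{FP08}. Matuschke and Peis also obtained a converse from Kuratowski's theorem: if an undirected graph is \emph{planar} and its paths carry such a lattice, then it is $s$-$t$-planar. This leaves out all non-planar graphs. It also leaves out directed graphs, planar or not, which are the usual setting for flows.

The closest later work that we know of concerns acyclic digraphs. M\'esz\'aros, Morales and Striker~\cite{MMS19} showed that the flow polytope of an $s$-$t$-planar acyclic digraph is equivalent to an order polytope. Higashitani and Ohsugi~\cite{HO26} recently proved the converse, up to the contraction of arcs that are the only arc leaving their tail or the only arc entering their head. Their condition differs from the one studied here. For instance, the network $K$ of Example~\ref{ex_K} below contracts to four parallel arcs, but has no consecutive and submodular path lattice.

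\paragraph{Our results} We show that the $s$-$t$-paths of an arbitrary digraph carry a consecutive and submodular lattice if and only if a single kind of obstruction, called a twist, is absent. We also classify these lattices, and we show that half of the axioms imply the rest (Theorem~\ref{thm_main}). As a consequence, the planarity hypothesis can be dropped from the characterization in~\cite{MP}, once the edges on no $s$-$t$-path are discarded (Theorem~\ref{thm_undirected}). In acyclic digraphs and in the $3$-connected undirected case, every such lattice is the left/right order of an embedding. A small example shows that the left/right lattice need not be distributive, which answers a question at the end of~\cite{MP}.

One might hope that $s$-$t$-planarity is the answer for all digraphs. We show that it is not, even if every arc lies on an $s$-$t$-path. The lattice excludes no minor (Theorem~\ref{thm_universal}), and unless $\mathrm{NP}=\mathrm{coNP}$ its existence cannot be characterized by an embedding or by any other certificate that is checkable in polynomial time (Theorem~\ref{thm_hard}).

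Several of our tools are modeled on known ones. Twists are analogous to the obstructions in Gallai's theory of transitive orientations~\cite{Ga67,Go80} and in McConnell's criterion for the consecutive ones property~\cite{Mc04}. Our local orders on arcs are a version of the framings of Danilov, Karzanov and Koshevoy~\cite{DKK12} in which the order at a vertex may depend on the path leading there. The hardness proof uses a variant of the switch of Fortune, Hopcroft and Wyllie~\cite{FHW80} and the forbidden pairs of Gabow, Maheshwari and Osterweil~\cite{GMO76}.

\paragraph{Outline} The rest of this section fixes the terminology and defines twists. In Section~\ref{sec_lattice} we construct uppermost paths and the lattice without using an embedding. One technical proof is given in the appendix. Section~\ref{sec_char} completes the characterization. Section~\ref{sec_planar} treats acyclic and undirected graphs, and Section~\ref{sec_cyclic} contains the negative results for general digraphs.

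\subsection{Networks}

A \emph{network} is a finite digraph $D$, possibly with parallel arcs, together with two distinct vertices $s$ and $t$. Paths are always directed and simple, and we identify them with their arc sets. We write $P[u,v]$ for the subpath of $P$ from $u$ to $v$, and we denote concatenation by juxtaposition. The set of $s$-$t$-paths is $\paths$. As in~\cite{MP}, an undirected graph is regarded as the network that has two opposite arcs, called darts, for each edge.

Parts of the graph that are used by no path have no influence on $\paths$. We call a network \emph{reduced} if each of its vertices and arcs lies on an $s$-$t$-path. An undirected graph is \emph{reduced} if each of its vertices and edges does. A graph or digraph $G$ is \emph{$s$-$t$-planar} if it can be embedded in the plane with $s$ and $t$ on the infinite face. Equivalently, the graph $G+st$ obtained by adding a new edge between $s$ and $t$ is planar.

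\subsection{Path lattices}

\begin{definition}[Path lattice, uppermost path order]
Let $\preceq$ be a partial order on $\paths$.
\begin{itemize}
\item It is \emph{consecutive} if $P\preceq Q\preceq W$ implies $P\cap W\subseteq Q$.
\item It is a \emph{submodular lattice} if any two paths $P,Q$ have a meet $P\wedge Q$ and a join $P\vee Q$, and these satisfy $(P\wedge Q)\cup(P\vee Q)\subseteq P\cup Q$ and $(P\wedge Q)\cap(P\vee Q)\subseteq P\cap Q$.
\item It is a \emph{path lattice} if it is a consecutive and submodular lattice.
\item It is an \emph{uppermost path order} if it is consecutive and any two paths $P,Q$ have a common upper bound that is contained in $P\cup Q$.
\end{itemize}
\end{definition}

We allow $\paths=\emptyset$. Every path lattice is an uppermost path order, and both notions are preserved by restriction to the paths of a subnetwork. If $r:\paths\to\mathbb{R}$ is supermodular on a path lattice, then the system $x\geq 0$, $\sum_{e\in P}x(e)\geq r(P)$ $(P\in\paths)$ is totally dual integral~\cite{HS78}.

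In a plane graph, $P$ is \emph{right of} $Q$ if the circulation formed by $Q$ and the reverse of $P$ is a non-negative combination of clockwise boundaries of finite faces. This is the \emph{left/right order}, in which the path further to the left is the larger one.

\begin{theorem}[Matuschke and Peis {\cite[Section 2]{MP}}]\label{thm_MP}
If a graph or digraph is embedded in the plane with $s$ and $t$ on the infinite face, then the left/right order is a path lattice.
\end{theorem}

\subsection{Flips and twists}

We will describe a path lattice by the way it orders pairs of paths that differ in only one place.

\begin{definition}[Flip, fork, merge]
A \emph{flip} is an ordered pair $(RXS,RYS)$ of distinct $s$-$t$-paths, where $X$ and $Y$ are internally disjoint paths with the same ends. The paths $R$ and $S$ may have no arcs. We call $X$ and $Y$ the \emph{branches}. The \emph{fork} of the flip is the triple $(R,e,f)$, where $e$ and $f$ are the first arcs of $X$ and $Y$. Its \emph{merge} is the triple $(e',f',S)$, where $e'$ and $f'$ are the last arcs of $X$ and $Y$.
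\end{definition}

\begin{definition}[Twist, orientation]
Two flips are \emph{adjacent} if they have the same fork or the same merge. The \emph{classes} of flips are the equivalence classes generated by adjacency. A \emph{twist} is a sequence of flips, each adjacent to the next, that leads from some flip $(P,Q)$ to its reverse $(Q,P)$.

An \emph{orientation} is a union of classes that contains exactly one of $(P,Q)$ and $(Q,P)$ for every flip $(P,Q)$. We write $P<Q$ if it contains $(P,Q)$.
\end{definition}

The reverse of a class is a class. Hence an orientation exists if and only if the network is twist-free. Reversing all arcs and exchanging $s$ with $t$ turns forks into merges, so every statement about forks has a \emph{mirror version} for merges.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth, thick, v/.style={circle, draw, inner sep=1pt, minimum size=1.6em}]
\node[v] (s) at (0,0) {$s$};
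\node[v] (a1) at (1.4,0.9) {$a_1$};
\node[v] (a2) at (1.4,-0.9) {$a_2$};
\node[v] (b1) at (3.4,0.9) {$b_1$};
\node[v] (b2) at (3.4,-0.9) {$b_2$};
\node[v] (t) at (4.8,0) {$t$};
\foreach \x/\y in {s/a1,s/a2,a1/b1,a2/b2,a1/b2,a2/b1,b1/t,b2/t} \draw[->] (\x) -- (\y);
\node at (0,1) {$K$};
\begin{scope}[xshift=7cm]
\node[v] (s) at (0,0) {$s$};
\node[v] (a1) at (1.4,0.9) {$a_1$};
\node[v] (a2) at (1.4,-0.9) {$a_2$};
\node[v] (b1) at (3.4,0.9) {$b_1$};
\node[v] (b2) at (3.4,-0.9) {$b_2$};
\node[v] (t) at (4.8,0) {$t$};
\foreach \x/\y in {s/a1,s/a2,a1/b1,a2/b2,b2/a1,b1/a2,b1/t,b2/t} \draw[->] (\x) -- (\y);
\node at (0,1) {$K'$};
\end{scope}
\end{tikzpicture}
\caption{Two ways to direct $K_{3,3}$ minus the edge $st$. The network $K$ has a twist, while $K'$ has a path lattice.}
\label{fig_K}
\end{figure}

\begin{example}\label{ex_K}
The network $K$ in Figure~\ref{fig_K} has the arcs $sa_i$, $a_ib_j$ and $b_jt$ for $i,j\in\{1,2\}$. Let $P_{ij}$ be the path through $a_i$ and $b_j$. Then
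\[(P_{11},P_{22}),\quad (P_{12},P_{21}),\quad (P_{22},P_{11})\]
is a twist. The first step keeps the fork and the second keeps the merge.
\end{example}

\begin{remark}\label{rem_context}
If two flips $(RXS,RYS)$ and $(R'XS',R'YS')$ with the same branches lie in a common acyclic subgraph, then they belong to the same class. Indeed, every walk in that subgraph is a path, so $(RXS',RYS')$ is a flip, and it is adjacent to both.
\end{remark}

\section{Uppermost paths and the path lattice of a twist-free network}
\label{sec_lattice}

In a plane graph, the embedding tells a path which of its possible continuations is the leftmost one. We first extract this information from an orientation $<$.

Let $R$ be a path from $s$ to a vertex $u$. We say that an arc $e$ \emph{extends} $R$ if some $s$-$t$-path begins with $Re$. If two distinct arcs $e,f$ extend $R$, then $(R,e,f)$ is the fork of a flip. To see this, take $P,Q\in\paths$ beginning with $Re$ and $Rf$, and let $z$ be the first vertex of $Q$ after $u$ that lies on $P$. Then $(P,\,Q[s,z]P[z,t])$ is such a flip. We write $e<_Rf$ if the flips with fork $(R,e,f)$ belong to the orientation. Thus $<_R$ is a tournament on the arcs extending $R$. It can fail to be a linear order in only one way.

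\begin{definition}[Theta]
A \emph{theta} $(R;X_1,X_2,X_3;S)$ consists of three distinct $s$-$t$-paths $RX_iS$ such that $X_1,X_2,X_3$ are pairwise internally disjoint. It is \emph{cyclic} if $RX_1S<RX_2S<RX_3S<RX_1S$. An orientation without cyclic thetas is \emph{proper}.
\end{definition}

\begin{lemma}[Triangle lemma]\label{lem_triangle}
Let $<$ be an orientation and suppose $e_1<_Re_2<_Re_3<_Re_1$. Let $(P_1,P_2)$ be a flip with fork $(R,e_1,e_2)$ whose branches lead from $u$ to $v$. If $Q\in\paths$ begins with $Re_3$, then the first vertex of $Q$ after $u$ that lies on $P_1$ or $P_2$ is $v$.

Consequently, if $<$ is proper, then every $<_R$ is a linear order.
\end{lemma}
\begin{proof}
Write $P_i=RX_iS$. Let $z$ be the vertex in question, say on $P_i$, and put $P_3:=Q[s,z]P_i[z,t]$. Any two of $P_1,P_2,P_3$ form a flip whose branches start at $u$, so $P_1<P_2<P_3<P_1$. If $z\neq v$, there are three cases.
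\begin{itemize}
\item If $z$ is interior to $X_1$, then $(P_3,P_2)$ has the same merge as $(P_1,P_2)$.
\item If $z$ is interior to $X_2$, then $(P_1,P_3)$ has the same merge as $(P_1,P_2)$.
\item If $z$ lies on $S$ after $v$, then $(P_1,P_3)$ has the same merge as $(P_2,P_3)$.
\end{itemize}
In each case the orientation contains the second flip but not the first, which is impossible. So $z=v$, and $P_1,P_2,P_3$ form a cyclic theta. The last claim follows because a tournament without directed triangles is a linear order.
\end{proof}

Cyclic thetas are not an additional obstruction. The reason is that the branches of a cyclic theta lie in three separate parallel parts of the network, and these parts can be ordered at will. The appendix contains the full proof.

\begin{lemma}\label{lem_proper}
Every twist-free network has a proper orientation.
\end{lemma}

\begin{assumption}
For the rest of Section~\ref{sec_lattice}, we fix a proper orientation $<$.
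\end{assumption}

\begin{definition}[Ears, uppermost and lowermost path]
An \emph{ear} of $P\in\paths$ is a path $Y$ from a vertex $u$ of $P$ to a later vertex $v$ of $P$ that shares no other vertex and no arc with $P$. Put $P^Y:=P[s,u]\,Y\,P[v,t]$. We call $Y$ a \emph{left} ear if $P<P^Y$ and a \emph{right} ear if $P^Y<P$. The path $P$ is \emph{uppermost} in an arc set $F\supseteq P$ if $F$ contains no left ear of $P$. It is \emph{lowermost} in $F$ if $F$ contains no right ear of $P$.
\end{definition}

Reversing the orientation exchanges left with right and uppermost with lowermost. We use this symmetry freely.

\begin{lemma}\label{lem_exists}
Every arc set $F$ that contains an $s$-$t$-path has an uppermost and a lowermost path.
\end{lemma}
\begin{proof}
Build a path $U$ arc by arc, starting at $s$. Given the initial part $R$, append the $<_R$-largest arc $e$ such that some $s$-$t$-path in $F$ begins with $Re$. If $Y\subseteq F$ is an ear of $U$, then its first arc was a candidate in this process and was rejected. Hence $U^Y<U$. A lowermost path is obtained symmetrically.
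\end{proof}

The next lemma says that ears behave as they would in the plane. It is our substitute for the Jordan curve theorem.

\begin{lemma}[Ear lemma]\label{lem_ear}
Let $Y$ and $Y'$ be ears of $P$, leading from $u$ to $v$ and from $u'$ to $v'$.
\begin{enumerate}
\item If $Y$ and $Y'$ share an arc or an interior vertex, then they are on the same side of $P$.
\item If $Y$ and $Y'$ are disjoint and $u,u',v,v'$ occur on $P$ in this order, then they are on opposite sides of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the ears have the same first arc or the same last arc, then $(P,P^Y)$ and $(P,P^{Y'})$ are adjacent. Otherwise they share an interior vertex. We may assume that $u$ does not come after $u'$ on $P$, so $u$ precedes $v'$. Let $w$ be the first interior vertex of $Y$ that lies on $Y'$. Then $Y[u,w]Y'[w,v']$ is an ear with the first arc of $Y$ and the last arc of $Y'$.

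(2) The pair $(P^Y,P^{Y'})$ is a flip with branches $YP[v,v']$ and $P[u,u']Y'$. It has the fork of $(P^Y,P)$ and the merge of $(P,P^{Y'})$. So $P^Y<P$ if and only if $P<P^{Y'}$.
\end{proof}

Call $P,Q\in\paths$ \emph{aligned} if they visit their common vertices in the same order. Then $P\cup Q$ is acyclic. Between two successive common vertices, the paths either use one common arc, or they use distinct internally disjoint subpaths $X\subseteq P$ and $Y\subseteq Q$. In the latter case we call $(X,Y)$ a \emph{bubble} of $(P,Q)$. The bubble is \emph{ascending} if $RXS<RYS$, where $R,S\subseteq P\cup Q$ complete $X$ and $Y$ to $s$-$t$-paths. By Remark~\ref{rem_context}, the choice of $R$ and $S$ does not matter.

The following equivalence generalizes the description of the left/right order in~\cite[Section 2]{MP}.

\begin{theorem}\label{thm_equiv}
For $P,Q\in\paths$, the following statements are equivalent.
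\begin{enumerate}
\item $Q$ is uppermost in $P\cup Q$.
\item $P$ is lowermost in $P\cup Q$.
\item $P$ and $Q$ are aligned, and all bubbles of $(P,Q)$ are ascending.
\end{enumerate}
\end{theorem}
\begin{proof}
If the paths are aligned, then the ears of $Q$ in $P\cup Q$ are the first components of the bubbles, and the ears of $P$ are the second components. In this case the three statements coincide. By symmetry, it remains to show that (1) forces the paths to be aligned.

Let $s=w_0,w_1,\dots,w_k=t$ be the common vertices in their order on $P$, and let $n_j$ be the position of $w_j$ on $Q$. Suppose that $n_0<\dots<n_i$ but $n_{i+1}<n_i$. Since $n_k>n_i$, there is a $j>i$ with $n_j<n_i<n_{j+1}$. As $n_j$ differs from $n_0,\dots,n_i$, there is an $h<i$ with $n_h<n_j<n_{h+1}$. Hence
\[n_h<n_j<n_{h+1}<n_{j+1}.\]
The subpaths $P[w_h,w_{h+1}]$ and $P[w_j,w_{j+1}]$ are therefore disjoint ears of $Q$. By Lemma~\ref{lem_ear}~(2), one of them is a left ear, so (1) fails.
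\end{proof}

We write $P\sqsubseteq Q$ if the statements of Theorem~\ref{thm_equiv} hold. For a flip $(P,Q)$ this just means $P<Q$.

\begin{theorem}\label{thm_lattice}
The relation $\sqsubseteq$ is a path lattice. The join of $P$ and $Q$ is the unique uppermost path in $P\cup Q$, and their meet is the unique lowermost path in $P\cup Q$.
\end{theorem}
\begin{proof}
Reflexivity and antisymmetry follow from statement (3) of Theorem~\ref{thm_equiv}.

\emph{Consecutivity.} Let $P\sqsubseteq Q\sqsubseteq W$. Then $P$ arises from $Q$ by replacing some subpaths with right ears, and $W$ arises from $Q$ by replacing some subpaths with left ears. By Lemma~\ref{lem_ear}~(1), a right and a left ear share neither an arc nor an interior vertex. So all common arcs and all common vertices of $P$ and $W$ lie on $Q$.

\emph{Transitivity.} In the same situation, $P\cup Q\cup W$ consists of $Q$ and internally disjoint ears of $Q$. Hence it is acyclic, and $P$ and $W$ are aligned. Let $(X,Y)$ be a bubble of $(P,W)$ from $u$ to $v$. Both ends lie on $Q$, and we put $R:=Q[s,u]$ and $S:=Q[v,t]$. Let $e,f,g$ be the arcs by which $P,Q,W$ leave $u$. Either $e=f$, or $e$ starts a right ear of $Q$ and so $e<_Rf$. Likewise, $f=g$ or $f<_Rg$. Since $e\neq g$ and $<_R$ is a linear order, we get $e<_Rg$. By acyclicity, $(RXS,RYS)$ is a flip. Its fork is $(R,e,g)$, so $RXS<RYS$. By Remark~\ref{rem_context}, the bubble is ascending. Thus $P\sqsubseteq W$.

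\emph{Meet and join.} Let $U$ be any uppermost path in $P\cup Q$, which exists by Lemma~\ref{lem_exists}. Then $P,Q\sqsubseteq U$. Suppose that also $P,Q\sqsubseteq W$, and let $Y$ be an ear of $W$ in $U\cup W$. The first arc $e$ of $Y$ lies in $U$, and hence in $P$, say. Since $P$ and $W$ are aligned, $e$ starts an ear of $W$ inside $P$. This is a right ear, so $Y$ is a right ear by Lemma~\ref{lem_ear}~(1). Hence $U\sqsubseteq W$. So $U$ is the join, and in particular it is unique. The meet is treated symmetrically.

\emph{Submodularity.} Meet and join lie in $P\cup Q$. Their intersection lies in $P$ and in $Q$ by consecutivity.
\end{proof}

\section{A characterization of networks with a path lattice}
\label{sec_char}

We now show that the construction of Section~\ref{sec_lattice} produces every path lattice, and even every uppermost path order.

\begin{lemma}\label{lem_converse}
Let $\preceq$ be an uppermost path order. Then the flips $(P,Q)$ with $P\prec Q$ form a proper orientation, and the relation $\sqsubseteq$ defined by this orientation is equal to $\preceq$.
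\end{lemma}
\begin{proof}
The union of the two paths of a flip contains no third $s$-$t$-path. As observed in~\cite[Section 4]{MP}, the two paths must then be comparable.

Let $(P,Q)$ and $(P',Q')$ have the same fork $(R,e,f)$, and suppose that $P\prec Q$ but $Q'\prec P'$. The four paths have a common upper bound $U$ in their union. The only arcs of this union that leave a vertex of $R$ are $e$, $f$ and the arcs of $R$. So $U$ contains $e$ or $f$. If $e\in U$, then $P\prec Q\preceq U$ violates consecutivity. If $f\in U$, then $Q'\prec P'\preceq U$ does. The mirror argument applies to flips with the same merge. We thus have an orientation, and it is proper because $\preceq$ is a partial order.

If $P\sqsubseteq Q$, we can pass from $P$ to $Q$ by changing one bubble at a time. Every step is a flip of the orientation, so $P\preceq Q$. Conversely, let $P\preceq Q$, and let $U\subseteq P\cup Q$ be the join of $P$ and $Q$ with respect to $\sqsubseteq$. By what we have just shown, $P\preceq Q\preceq U$, and therefore $U\cap P\subseteq Q$. It follows that $U\subseteq Q$. Hence $U=Q$ and $P\sqsubseteq Q$.
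\end{proof}

\begin{theorem}\label{thm_main}
For every network, the following statements are equivalent.
\begin{enumerate}
\item The $s$-$t$-paths carry a consecutive and submodular lattice.
\item The $s$-$t$-paths carry an uppermost path order.
\item The network has no twist.
\end{enumerate}
Moreover, every uppermost path order is a consecutive and submodular lattice, and restriction to flips is a bijection from these lattices to the proper orientations.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). By Lemma~\ref{lem_converse}, (2) implies (3). By Lemma~\ref{lem_proper} and Theorem~\ref{thm_lattice}, (3) implies (1). Lemma~\ref{lem_converse} and Theorem~\ref{thm_lattice} also show that an uppermost path order is a path lattice and is determined by its restriction to flips. Finally, every proper orientation is the restriction of its own lattice $\sqsubseteq$.
\end{proof}

\section{Path lattices and $s$-$t$-planarity}
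\label{sec_planar}

In an acyclic network we can read off an embedding from the lattice. We do so by sweeping through the vertices, in the manner of the planarity test of Lempel, Even and Cederbaum~\cite{LEC67}.

\begin{theorem}\label{thm_acyclic}
The path lattices of a reduced acyclic network are exactly the left/right orders of its $s$-$t$-planar embeddings. In particular, such a network has a path lattice if and only if it is $s$-$t$-planar.
\end{theorem}
\begin{proof}
In view of Theorem~\ref{thm_MP}, we have to find an embedding for a given path lattice $\preceq$. Let $s=v_1,\dots,v_n=t$ be a topological order. For $1\leq i<n$, let $C_i$ be the set of arcs that leave $\{v_1,\dots,v_i\}$. Fix a spanning out-tree rooted at $s$ and a spanning in-tree rooted at $t$. For an arc $e$, let $P_e$ be the path that follows the out-tree to the tail of $e$, uses $e$, and then follows the in-tree to $t$.

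\emph{Ordering the cuts.} Let $e,f\in C_i$ be distinct. The parts of $P_e$ and $P_f$ before these arcs lie in $\{v_1,\dots,v_i\}$ and share only an initial segment. The parts after them lie in $\{v_{i+1},\dots,v_n\}$ and share only a final segment. So $(P_e,P_f)$ is a flip. We say that $e$ is \emph{below} $f$ if $P_e\prec P_f$. This is a linear order on each $C_i$, and its definition does not depend on $i$.

\emph{The embedding.} Let $v=v_{i+1}\neq t$. Let $e$ enter $v$, let $h$ leave $v$, and let $g\in C_i\cap C_{i+1}$. The path $P_g$ avoids $v$. For $P:=P_e[s,v]P_h[v,t]$, the argument above shows that $(P,P_g)$ is a flip. It has the fork of $(P_e,P_g)$ and the merge of $(P_h,P_g)$. Hence $e$ is below $g$ if and only if $h$ is below $g$. Since $v$ has both entering and leaving arcs, $g$ is either above all arcs at $v$ or below all of them.

Thus the arcs entering $v$ form an interval of $C_i$, and the order on $C_{i+1}$ is obtained by replacing this interval with the arcs leaving $v$. We can therefore place each $v_i$ on the line $x=i$ and draw the arcs as non-crossing $x$-monotone curves, such that the arcs of $C_i$ meet the line $x=i+\frac12$ in their order from bottom to top. Both $s$ and $t$ lie on the infinite face.

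\emph{Comparing the orders.} The left/right order of this embedding is a path lattice. By construction it agrees with $\preceq$ on the flips $(P_e,P_f)$ with $e,f\in C_i$. Now consider any flip, with fork $(R,e,f)$ say. If $R$ ends at $v_i$, then $e,f\in C_i$. Continuing $Re$ and $Rf$ along the in-tree gives a flip with the fork $(R,e,f)$ and the merge of $(P_e,P_f)$. So the two lattices agree on a member of every class. By Theorem~\ref{thm_main} they are equal.
\end{proof}

The undirected case follows by directing the edges suitably.

\begin{theorem}\label{thm_undirected}
A reduced undirected graph $G$ is $s$-$t$-planar if and only if its $s$-$t$-paths carry a consecutive and submodular lattice. If this is the case and $G+st$ is simple and $3$-connected, then there are exactly two such lattices, namely the left/right order and its reverse.
\end{theorem}
\begin{proof}
Every edge of $G$ lies on a cycle through the new edge $st$, so $G+st$ is a single block. Let $H$ be an $s$-$t$-path or the union of the two paths of a flip. Then $H$ is a reduced acyclic network. As long as $H$ does not cover all edges of $G$, there is a path of uncovered edges that meets $H$ in exactly its two ends. Direct this path from its earlier to its later end in a topological order of $H$, and add it to $H$. The network remains reduced and acyclic. In the end we obtain a reduced acyclic network that contains exactly one dart of each edge. Call such a network \emph{bipolar}. We have shown that a bipolar network exists and that every flip lies in one.

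A path lattice of $G$ restricts to a path lattice of a bipolar network, so $G$ is $s$-$t$-planar by Theorem~\ref{thm_acyclic}. The converse is Theorem~\ref{thm_MP}.

Now let $G+st$ be simple, planar and $3$-connected. By Whitney's theorem~\cite{Wh32}, its embedding in the sphere is unique up to reflection. Hence $G$ has two left/right orders that come from $s$-$t$-planar embeddings, each the reverse of the other. Let $\preceq$ be any path lattice of $G$, and fix two darts $e,f$ leaving $s$. The flips whose branches start with $e$ and $f$, respectively, all have the same fork. So exactly one of the two left/right orders, say $\preceq'$, agrees with $\preceq$ on these flips.

Every bipolar network contains such a flip. By Theorem~\ref{thm_acyclic}, the restriction of $\preceq$ to this network is the restriction of a left/right order, which can only be $\preceq'$. Thus $\preceq$ and $\preceq'$ agree on all flips, and they are equal by Theorem~\ref{thm_main}.
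\end{proof}

An arbitrary undirected graph $G$ thus has a path lattice if and only if the block of $G+st$ containing the new edge is planar. This can be tested in linear time~\cite{HT74}. If $G$ is planar, then so are all other blocks, and we recover the characterization of~\cite{MP}.

\begin{example}\label{ex_hexagon}
Let $G$ have the edges $su,sv,ut,vt$ and two parallel edges $g,h$ between $u$ and $v$. Its $s$-$t$-paths are $U=sut$, $L=svt$, two paths $P_g,P_h$ that pass from $u$ to $v$, and two paths $Q_g,Q_h$ that pass from $v$ to $u$. Draw $s$ on the left, $t$ on the right, $u$ on top, and $g$ closer to $s$ than $h$. The left/right order consists of the two chains
\[L\prec P_g\prec P_h\prec U\qquad\text{and}\qquad L\prec Q_h\prec Q_g\prec U.\]
There are no further comparabilities, since the $P$'s are not aligned with the $Q$'s. We have $P_h\wedge(P_g\vee Q_g)=P_h$, whereas $(P_h\wedge P_g)\vee(P_h\wedge Q_g)=P_g$. So \emph{the left/right lattice need not be distributive}, or even modular.

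Exchanging the two darts from $v$ to $u$ is an automorphism of the network. It gives a path lattice with $P_g\prec P_h$ and $Q_g\prec Q_h$. This lattice comes from no embedding of $G$, because the flips $(P_g,P_h)$ and $(Q_g,Q_h)$ define opposite circulations. Hence the last statement of Theorem~\ref{thm_undirected} needs a connectivity assumption. Subdividing $g$ and $h$ gives a simple graph with the same properties.
\end{example}

\section{Path lattices of non-planar digraphs}
\label{sec_cyclic}

Theorems~\ref{thm_acyclic} and~\ref{thm_undirected} suggest that every reduced network with a path lattice is $s$-$t$-planar. This already fails for a planar network with six vertices.

\begin{example}
Let $K'$ arise from $K$ by reversing the arcs $a_1b_2$ and $a_2b_1$ (Figure~\ref{fig_K}). Its paths are
\[U=sa_1b_1t,\qquad L=sa_2b_2t,\qquad P=sa_1b_1a_2b_2t,\qquad Q=sa_2b_2a_1b_1t.\]
The paths $U$ and $L$ have no common arc, and both lie in $P\cup Q$. So the order with top $U$, bottom $L$ and incomparable $P,Q$ is a path lattice. The network is reduced, and the underlying graph of $K'+st$ is $K_{3,3}$.
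\end{example}

Here the paths $P$ and $Q$ visit the same vertices in different orders, so they need not be compared. The next lemma turns this effect into a gadget.

By Theorem~\ref{thm_main}, we may use ``twist-free'' and ``has an uppermost path order'' interchangeably. This property passes to subnetworks. It is not affected by subdividing arcs, by deleting arcs that lie on no $s$-$t$-path, or by attaching a common new initial or final segment to all paths. Nor is it affected by adding an arc from $s$ to $t$, because the new path can be put on top of the order.

\begin{lemma}[Switch lemma]\label{lem_switch}
Let $x,y,x',y'$ be distinct vertices of a digraph $D'$. Let $D$ arise from $D'$ by adding new vertices $s,t,u,v$ and the arcs
\[su,\quad sv,\quad ut,\quad vt,\quad ux,\quad yv,\quad vx',\quad y'u.\]
Then $(D,s,t)$ is twist-free if and only if both $(D',x,y)$ and $(D',x',y')$ are twist-free.
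\end{lemma}
\begin{proof}
A path that enters $D'$ from one of the vertices $u,v$ has to leave it towards the other one. So the $s$-$t$-paths are $U=sut$, $L=svt$, the paths $suXvt$ for the $x$-$y$-paths $X$ of $D'$, and the paths $svX'ut$ for the $x'$-$y'$-paths $X'$ of $D'$. A twist in either of the two smaller networks therefore gives a twist in $D$.

Conversely, equip each of the two families with an uppermost path order. Leave paths from different families incomparable, and add $U$ as top and $L$ as bottom. The union of two paths from different families contains $U$, so the required upper bounds exist. For consecutivity, note that $U\cap L=\emptyset$. Moreover, an arc that a member of a family shares with $U$ or $L$ belongs to all members of that family.
\end{proof}

By nesting switches we can prevent prescribed pairs of arcs from being used together. Given a network $H$ and a list of \emph{forbidden pairs} of distinct arcs, call a path or subnetwork of $H$ \emph{admissible} if it does not contain both arcs of any forbidden pair.

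\begin{lemma}\label{lem_pairs}
From $H$ and the forbidden pairs one can construct in polynomial time a network $D$ that contains a subdivision of $H$ and has the following properties.
\begin{enumerate}
\item $D$ is twist-free if and only if all admissible subnetworks of $H$ are twist-free.
\item If every vertex and every arc of $H$ lies on an admissible path from its source to its sink, then $D$ is reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{e_i,e_i'\}$, $i=1,\dots,r$, be the forbidden pairs, and call the source and sink of $H$ $s_{r+1}$ and $t_{r+1}$. Subdivide the arcs of $H$ and choose an arc $x_iy_i$ within $e_i$ and an arc $x_i'y_i'$ within $e_i'$, in such a way that the $4r$ ends are distinct subdivision vertices. For each $i\leq r$, add vertices $s_i,t_i,u_i,v_i$ and the twelve arcs of the paths
\begin{equation}\label{eq_switch}
\begin{aligned}
&s_i\,u_i\,x_i\,s_{i+1}, &\qquad& t_{i+1}\,y_i\,v_i\,t_i,\\
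&s_i\,v_i\,x_i'\,s_{i+1}, && t_{i+1}\,y_i'\,u_i\,t_i.
\end{aligned}
\end{equation}
The resulting network $D$ has source $s_1$ and sink $t_1$.

(1) Consider a sequence $Z=(Z_1,\dots,Z_{i-1})$ in which each $Z_j$ is $\{x_j,y_j\}$ or $\{x_j',y_j'\}$. Let $N(Z)$ be the network with source $s_i$ and sink $t_i$ that arises from $D$ as follows. Delete the vertices $s_j,t_j,u_j,v_j$ and those in $Z_j$ for all $j<i$, and delete all arcs that enter $s_i$ or leave $t_i$. For the empty sequence, $N(Z)$ has the same paths as $D$.

For $i\leq r$, the network $N(Z)$ has the form of Lemma~\ref{lem_switch}, where $D'$ is obtained by deleting $s_i,t_i,u_i,v_i$. The only arcs leaving $x_i$ lead to $y_i$ and $s_{i+1}$. The only arcs entering $y_i$ come from $x_i$ and $t_{i+1}$. Hence the $x_i$-$y_i$-paths of $D'$ are the single arc $x_iy_i$ and the paths $x_iPy_i$, where $P$ is an $s_{i+1}$-$t_{i+1}$-path of $N(Z,\{x_i,y_i\})$. The same holds with primes. So $N(Z)$ is twist-free if and only if $N(Z,\{x_i,y_i\})$ and $N(Z,\{x_i',y_i'\})$ are twist-free.

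By induction, $D$ is twist-free if and only if all networks $N(Z_1,\dots,Z_r)$ are. Up to subdivision and arcs on no path, these are the networks obtained from $H$ by choosing one arc from each forbidden pair and deleting the chosen arcs. They are admissible, and every admissible subnetwork is contained in one of them.

(2) An admissible path of $H$ is, after subdivision, a path of some $N(Z_1,\dots,Z_r)$. By the description above it extends to an $s_1$-$t_1$-path of $D$. If it uses $e_i'$, then $Z_i=\{x_i,y_i\}$, and the extension contains the first row of~\eqref{eq_switch}. If it uses $e_i$, then the extension contains the second row. So the extensions cover all of $D$.
\end{proof}

\begin{theorem}\label{thm_universal}
For every $n$ there is a reduced network that has a path lattice and whose underlying graph contains a subdivision of $K_n$.
\end{theorem}
\begin{proof}
Let $H$ have the vertices $s,t,w_1,\dots,w_n$ and three kinds of arcs: all $sw_i$, all $w_iw_j$ with $i<j$, and all $w_jt$. Forbid every pair of arcs of the same kind. An admissible subnetwork has at most one $s$-$t$-path, so it is twist-free. Every arc lies on an admissible path $sw_it$ or $sw_iw_jt$. Now apply Lemma~\ref{lem_pairs}.
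\end{proof}

\begin{theorem}\label{thm_hard}
Deciding whether a network has a path lattice is in \textup{PSPACE}. The problem is \textup{coNP}-hard, even for reduced networks.
\end{theorem}
\begin{proof}
A twist can be guessed one flip at a time, storing only the first and the current flip. Since nondeterministic polynomial space equals PSPACE~\cite{Sa70}, the first claim follows from Theorem~\ref{thm_main}.

For the second claim, take a 3-SAT formula with $m$ clauses. The network $H$ has source $c_0$ and further vertices $c_1,\dots,c_m$. From $c_{j-1}$ to $c_j$ there are five parallel arcs: one for each literal of clause $j$, and two \emph{spare} arcs $\alpha_j$ and $\beta_j$. We append a copy of $K$ with source $c_m$, whose sink becomes the sink of $H$, and we put $\alpha:=a_1b_1$ and $\beta:=a_2b_2$. The forbidden pairs are all pairs of arcs with complementary literals, and the pairs $\{\alpha_j,\alpha\}$ and $\{\beta_j,\beta\}$ for all $j$.

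Every arc lies on an admissible path. An arc from $c_{j-1}$ to $c_j$ can be completed by spare arcs and the path $P_{12}$ of $K$, which avoids $\alpha$ and $\beta$. A path of $K$ contains at most one of $\alpha,\beta$, so it can be completed by all $\alpha_j$ or by all $\beta_j$.

If the formula is satisfiable, then $K$ together with one true literal from each clause is an admissible subnetwork, and it has a twist by Example~\ref{ex_K}. Suppose that the formula is not satisfiable. An admissible subnetwork that contains both $\alpha$ and $\beta$ has no spare arcs. It then has no $c_0$-$c_m$-path, since such a path would give a satisfying assignment. Any other admissible subnetwork lies in $H-\alpha$ or $H-\beta$. These two networks are $s$-$t$-planar, because $K_{3,3}$ minus an edge is planar, so they are twist-free by Theorems~\ref{thm_MP} and~\ref{thm_main}.

Lemma~\ref{lem_pairs} thus yields a reduced network that has a path lattice if and only if the formula is not satisfiable.
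\end{proof}

\section{Conclusion and outlook}

The networks whose paths form a consecutive and submodular lattice are exactly the twist-free ones. In all of them, every subnetwork with an $s$-$t$-path has an uppermost path, and the theorem of Hoffman and Schwartz applies to flows with supermodular path weights. Among reduced undirected graphs and reduced acyclic digraphs, twist-freeness is the same as $s$-$t$-planarity. Among general digraphs it is a much weaker condition.

We have not determined the exact complexity of recognizing twist-free digraphs. If every network with a twist had one of polynomial length, the problem would be coNP-complete, but we do not know whether this is so. We also do not know whether the problem can be solved in polynomial time for planar digraphs, where $K'$ shows that testing $s$-$t$-planarity is not enough.

\appendix
\section*{Appendix}

\subsection*{Appendix to Section~\ref{sec_lattice}: The proof of Lemma~\ref{lem_proper}}

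\textbf{Lemma~\ref{lem_proper}.} \textit{Every twist-free network has a proper orientation.}

\begin{proof}
For an $s$-$u$-path $R$ and a $v$-$t$-path $S$ without common vertices, let $\branches(R,S)$ be the set of $u$-$v$-paths $X$ with $RXS\in\paths$. Make this set a graph by joining two paths if they share an interior vertex. Let $[X]_{R,S}$ be the set of paths in the connected component of $X$. The \emph{label} of a flip $(RXS,RYS)$ is the pair $([X]_{R,S},[Y]_{R,S})$.

Call a class \emph{parallel} if all its flips have the same label $(A,B)$ and $A\neq B$. The reverse class is then parallel with label $(B,A)$. Fix a linear order on the family of all sets of paths of the digraph. From each pair of mutually reverse parallel classes, choose the one for which $A$ precedes $B$. From every other pair of mutually reverse classes, choose one arbitrarily. As there is no twist, this defines an orientation $<$.

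We will show that the flips of a cyclic theta $(R;X_1,X_2,X_3;S)$ belong to parallel classes. Then $[X_1]_{R,S}$ precedes $[X_2]_{R,S}$, which precedes $[X_3]_{R,S}$, which precedes $[X_1]_{R,S}$. This is impossible, so $<$ is proper.

The following three claims hold for every cyclic theta $(R;X_1,X_2,X_3;S)$. We denote the ends of its branches by $u$ and $v$, and we use that the indices may be shifted cyclically.

\medskip\noindent
\emph{Claim 1. Replacing $X_i$ by any member of $[X_i]_{R,S}$ gives a cyclic theta. In particular, the three sets $[X_i]_{R,S}$ are distinct.}

Let $i=3$ and $X\in\branches(R,S)$. Suppose first that $X$ has the same first arc as $X_3$. By Lemma~\ref{lem_triangle}, applied to $Q=RXS$, the path $X$ is internally disjoint from $X_1$ and $X_2$. So $(R;X_1,X_2,X;S)$ is a theta, and it is cyclic because its forks are unchanged. By the mirror argument, the same is true if $X$ has the same last arc as $X_3$.

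Now suppose that $X$ shares an interior vertex with $X_3$, and let $w$ be the first such vertex on $X_3$. Then $X_3[u,w]X[w,v]$ belongs to $\branches(R,S)$ and has the first arc of $X_3$ and the last arc of $X$. We can thus replace $X_3$ by $X$ in two steps. The claim follows by induction along the component.

\medskip\noindent
\emph{Claim 2. If $S'$ is any $v$-$t$-path disjoint from $R$, then $(R;X_1,X_2,X_3;S')$ is a cyclic theta, and $[X_i]_{R,S'}=[X_i]_{R,S}$ for all $i$.}

Let $X\in[X_3]_{R,S}$. Suppose that $S'$ contains an interior vertex of $X$, and let $z$ be the last such vertex on $S'$. Then $R\,X[u,z]\,S'[z,t]$ is an $s$-$t$-path that uses the first arc of $X$ and avoids $v$. This contradicts Lemma~\ref{lem_triangle}, since $(R;X_1,X_2,X;S)$ is a cyclic theta by Claim~1.

Hence $[X_i]_{R,S}\subseteq\branches(R,S')$ for $i=3$, and likewise for $i=1,2$. In particular, $(R;X_1,X_2,X_3;S')$ is a theta, and it is cyclic because its forks are unchanged. As $[X_i]_{R,S}$ is connected, it is contained in $[X_i]_{R,S'}$. Exchanging the roles of $S$ and $S'$ gives equality.

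\medskip\noindent
\emph{Claim 3. Every flip $(P_1,P_2)$ adjacent to $(RX_1S,RX_2S)$ has the same label as this flip and consists of the first two paths of a cyclic theta.}

By mirror symmetry, we may assume that the two flips have the same fork. Let $i\in\{1,2\}$. By Lemma~\ref{lem_triangle}, the path $P_i$ passes through $v$, and $X_i':=P_i[u,v]$ meets $S$ only in $v$. So $X_i'\in\branches(R,S)$. Since $X_i'$ and $X_i$ have the same first arc, they are equal or share an interior vertex. Hence $X_i'\in[X_i]_{R,S}$.

Applying Claim~1 twice, we see that $(R;X_1',X_2',X_3;S)$ is a cyclic theta. Thus $v$ is the first common vertex of $P_1$ and $P_2$ after $u$. As $(P_1,P_2)$ is a flip, both paths continue from $v$ along the same path $S'$. By Claim~2, $(R;X_1',X_2',X_3;S')$ is a cyclic theta, and
\[[X_i']_{R,S'}=[X_i']_{R,S}=[X_i]_{R,S}\qquad (i=1,2).\]
This proves the claim.

\medskip
By Claim~3 and induction, all flips in the class of $(RX_1S,RX_2S)$ have the same label. By Claim~1, the two entries of this label differ. So the class is parallel, and by cyclic symmetry the same holds for the other two flips of the theta.
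\end{proof}

\end{document}
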